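# Almost optimal preconditioning of anisotropic diffusion problems on non-aligned finite element meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the standard finite element discretization, of any fixed degree $k$, of a planar diffusion problem with the tensor $bb^\top+\varepsilon I$, where $b$ is a smooth vector field without zeros. The mesh is quasi-uniform and shape regular, but it need not be related to $b$ in any way. We construct a preconditioner whose spectral condition number is bounded independently of the mesh size $h$, of $\varepsilon\in[0,1]$, and of the orientation of the elements. For $N$ unknowns, its setup takes $O(N\log^3N)$ operations, and one application takes $O(N\log N)$ operations. The construction uses an energy regularized tracking problem with the mesh dependent parameter $\varrho=\min\{1,h^2\varepsilon^{-(k+1)/k}\}$. We prove that, on a slab of length $d$ along the field, the discrete Green's function of this problem decays across the field on the scale $(h^kd)^{1/(k+1)}$. The regularized problem can therefore be solved by cyclic reduction with banded blocks, and the remaining components are captured by a multilevel spline correction.

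## 1 Introduction

We consider the linear systems $K_h\underline u=\underline f$ which arise from the conforming finite element discretization of

$$-\operatorname{div}\big[(bb^\top+\varepsilon I)\nabla u\big]+u=f\quad\text{in }\Omega\subset\mathbb R^2,\qquad u=0\quad\text{on }\partial\Omega .$$

For small $\varepsilon$, diffusion acts almost only along the field lines of $b$, as in heat conduction in a magnetized plasma. For constant $b$ and without the zero order term, this is the rotated anisotropic diffusion problem, a classical test case for iterative solvers.

For meshes aligned with $b$, multilevel methods with line smoothing or semi-coarsening converge uniformly in $h$ and $\varepsilon$, see, e.g., [5, 10, 15, 19, 22]. On other meshes the discretization creates a crosswind stiffness of its own, which a coarser mesh does not reproduce [24]. Yu, Xu and Zikatanov [25] proved uniform convergence of a two-level method for linear elements, including non-aligned grids, but this leaves a coarse problem of comparable size. Algebraic multigrid methods have been developed for the non-aligned case [18, 21], without uniform bounds for both convergence and cost. The almost linear complexity estimates for hierarchical matrices [2], graph Laplacian preconditioners [3], and sparse Cholesky factorizations [17] depend on the ellipticity ratio. To our knowledge, the best robust bound on general meshes is still that of nested dissection [13]. It is $O(N^{3/2})$, and fast matrix multiplication only lowers the exponent to about $1.19$.

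The question is thus whether a solver of almost linear complexity exists uniformly in $\varepsilon$ and without any alignment condition. We answer it affirmatively for all quasi-uniform triangulations of a Lipschitz polygon, all polynomial degrees, and all smooth fields without zeros. The matrix $K_h$ is not modified or stabilized. In particular, aligned, nearly aligned and transversal elements may be mixed arbitrarily.

We use a mesh dependent regularization, as do Löscher and Steinbach [14] in the optimal control of the wave equation. They consider the operator $I+\varrho S$, where $S$ is the energy of a hyperbolic operator, and tie $\varrho$ to the mesh size so that regularization and discretization errors balance. An inverse inequality then replaces any condition on the position of the mesh relative to the characteristics. Here the hyperbolic operator is $b\cdot\nabla$, and the related tracking problem leads to

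$$(M_h+\varrho K_h)\,\underline u_\varrho=M_h\overline{\underline u},\qquad \varrho=\min\{1,\,h^2\varepsilon^{-(k+1)/k}\},$$

with the mass matrix $M_h$. For $\varepsilon=1$ this is the choice $\varrho=h^2$ of [14]. In general, $\sqrt\varrho$ is the length along the field at which the physical and the numerical crosswind stiffness balance. Above this length, smooth splines can be interpolated on the given mesh at no extra cost in energy. Below it, the mesh matters, but the problem turns out to be local on thin strips along the field.

This locality is the main new result. It rests on a cut-off operator which acts on the crosswind derivative of order $k+1$ instead of on the function. The other tools are known. We pass from a stable splitting to exponential decay as in [8, 11]. Cyclic reduction and its approximate versions are classical [7, 16], and decay estimates were used to justify an incomplete factorization in [17]. The spline correction follows [4, 12, 23].

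Section 2 contains the setting and the reduction to local flow coordinates. The localization estimates are proved in Section 3, and they are used in Section 4 to factorize the regularized matrix. In Section 5 we define the preconditioner and prove the main theorem. Section 6 summarizes the result and its limitations.

## 2 Anisotropic diffusion problems

Let $\Omega\subset\mathbb R^2$ be a bounded polygonal Lipschitz domain with boundary $\Gamma$. Let $b\in C^\infty(\mathbb R^2)^2$ have no zeros in $\overline\Omega$, and let $\varepsilon\in[0,1]$. We define

$$a(u,v):=\langle b\cdot\nabla u,b\cdot\nabla v\rangle_{L^2(\Omega)}+\varepsilon\langle\nabla u,\nabla v\rangle_{L^2(\Omega)}+\langle u,v\rangle_{L^2(\Omega)}. \tag{2.1}$$

We consider a conforming, shape regular and quasi-uniform decomposition of $\Omega$ into closed triangles $\tau$ with mesh size $h$. Let $X_h\subset H_0^1(\Omega)$ be the space of continuous piecewise polynomials of degree $k\ge1$, with Lagrange basis functions $\varphi_z$ and dimension $N\simeq h^{-2}$. Nodal interpolation is denoted by $I_h$. The matrices of (2.1) and of the $L^2$ inner product are $K_h$ and $M_h$.

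We write $\|\cdot\|$ and $\|\cdot\|_Z$ for the global and the local $L^2$ norm. Generic constants $c$, and those hidden in $\simeq$, depend only on $\Omega$, $b$, $k$, and the shape regularity and quasi-uniformity constants. We assume that $h$ is below a threshold of the same kind, since otherwise $N$ is bounded. Standard interpolation and inverse estimates [6] are used freely.

**Remark 2.1.** A preconditioner for (2.1) also serves for every uniformly equivalent form, e.g., for a measurable symmetric tensor which is equivalent to $bb^\top+\varepsilon I$. Moreover, the zero order term may be omitted if $b\cdot\nabla\psi>0$ in $\overline\Omega$ for some $\psi\in C^1(\overline\Omega)$, in particular for constant $b$. Indeed, for large $\lambda$ the identity

$$\int_\Omega e^{\lambda\psi}(\lambda\, b\cdot\nabla\psi+\operatorname{div}b)\,v^2\,dx=-2\int_\Omega e^{\lambda\psi}\,v\;b\cdot\nabla v\,dx$$

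gives $\|v\|\le c\,\|b\cdot\nabla v\|$ for all $v\in H^1_0(\Omega)$.

Next we introduce local coordinates. For $x_0\in\overline\Omega$ we choose a unit vector $e$ which is not parallel to $b(x_0)$. If $x_0\in\Gamma$, we also require $e\cdot n<0$ for the outer normals $n$ of the one or two sides containing $x_0$. This is possible, since the latter condition defines a non-empty open set of directions. Let $\Phi(t,y)$ solve

$$\partial_t\Phi=b(\Phi),\qquad\Phi(0,y)=x_0+ye .$$

For small $r>0$, $\Phi$ is a diffeomorphism on a neighborhood of $[-3r,3r]^2$. If $x_0\in\Omega$, we may assume that its image lies in $\Omega$. If $x_0\in\Gamma$, we may assume that $\partial_y\Phi\cdot n<0$, and that within the image $\Omega$ is the intersection or the union of the half planes $(x-x_0)\cdot n<0$. In all cases, the set $D:=\{(t,y)\in(-3r,3r)^2:\Phi(t,y)\in\Omega\}$ satisfies

$$(t,y)\in D,\quad y<y'<3r\quad\Longrightarrow\quad(t,y')\in D. \tag{2.2}$$

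We identify functions and elements with their pull-backs, so that $\partial_t=b\cdot\nabla$. The coordinates of a node $z$ are $(t_z,y_z)$.

We fix finitely many such charts for which the sets $\Phi_\nu((-r_\nu,r_\nu)^2)$ cover $\overline\Omega$, and a smooth partition of unity $\psi_\nu$ on $\overline\Omega$ with compact supports in these sets. Let

$$V_\nu:=\operatorname{span}\{\varphi_z\in X_h: z\in\Phi_\nu((-r_\nu,r_\nu)^2)\}.$$

Extended by zero, the functions in $V_\nu$ are Lipschitz continuous and supported in $(-2r_\nu,2r_\nu)^2$. After enlarging $h$ by a fixed factor, all elements within a chart have diameter at most $h$ in the coordinates $(t,y)$. Each of them contains a disc of radius $ch$.

**Lemma 2.1.** For $v\in X_h$, the functions $v_\nu:=I_h(\psi_\nu v)\in V_\nu$ satisfy

$$v=\sum_\nu v_\nu,\qquad\|v_\nu\|\le c\,\|v\|,\qquad a(v_\nu,v_\nu)\le c\,a(v,v).$$

**Proof.** The first identity holds in all nodes. For $x_\tau\in\tau$, the polynomial $v_\nu-\psi_\nu(x_\tau)v$ has nodal values bounded by $ch\|v\|_{L^\infty(\tau)}$. Hence its $H^1(\tau)$ norm is at most $c\|v\|_\tau$ by the inverse inequality. Summation over $\tau$ gives both estimates. ∎

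We will also use the additive Schwarz lemma, see, e.g., [20, Chapter 2]. If the matrices $G_i$ are symmetric and positive definite, and if the ranges of the matrices $P_i$ span the whole space, then $C^{-1}:=\sum_iP_iG_i^{-1}P_i^\top$ is positive definite, and

$$(C\underline v,\underline v)=\min\Big\{\sum_i(G_i\underline v_i,\underline v_i):\ \sum_iP_i\underline v_i=\underline v\Big\}. \tag{2.3}$$

## 3 Regularization and localization estimates

In this and the next section we fix one chart and omit the index $\nu$. For a target $\overline u$, the minimizer $u_\varrho\in V$ of $\frac12\|u-\overline u\|^2+\frac12\varrho\,a(u,u)$ solves

$$a(u_\varrho,v)+\varrho^{-1}\langle u_\varrho,v\rangle_{L^2(\Omega)}=\varrho^{-1}\langle\overline u,v\rangle_{L^2(\Omega)}\quad\text{for all }v\in V .$$

We denote the matrix of this problem by $K_\varrho$, and we choose

$$\varrho:=\min\{1,\,h^2\varepsilon^{-(k+1)/k}\}\in[h^2,1], \tag{3.1}$$

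with $\varrho=1$ for $\varepsilon=0$. Then $K_\varrho$ has bounded entries, a bounded number of entries per row, and eigenvalues not less than $ch^2$. Moreover,

$$(K_\varrho\underline v,\underline v)\simeq\|v\|_\varrho^2:=\|\partial_tv\|^2+\varepsilon\|\partial_yv\|^2+\varrho^{-1}\|v\|^2 .$$

The restriction of this norm to a set $Z$ is $\|\cdot\|_{\varrho,Z}$.

For an element $\tau$, let $\mathcal J_\tau$ be its projection onto the $y$-axis. Let $\mathcal I_\tau$ be its projection onto the $t$-axis, enlarged by $2h$ at both ends, and let $\omega_\tau:=\mathcal I_\tau\times\mathcal J_\tau$. For given $v\in V$ we write

$$\beta_\tau:=\|v\|_{L^\infty(\tau)},\qquad\alpha_\tau:=\|\partial_tv\|_{L^\infty(\tau)}+\beta_\tau .$$

The first lemma shows that the curvature of the coordinates only produces terms of order zero.

**Lemma 3.1.** For $v\in V$ we have $h\alpha_\tau\le c\,(\|\partial_tv\|_\tau+\|v\|_\tau)$, and there is a polynomial $p=p(y)$ of degree at most $k$ such that

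$$\|v-p\|_{L^\infty(\tau)}\le c\,h\,\alpha_\tau. \tag{3.2}$$

Conversely, every polynomial $q=q(y)$ of degree at most $k$ satisfies

$$\|\partial_tI_hq\|_{L^\infty(\tau)}\le c\,\|q\|_{L^\infty(\tau)}. \tag{3.3}$$

**Proof.** We extend $v|_\tau$ as a polynomial in $x$. Its $x$-derivatives of order $k+1$ vanish. By the chain rule and the inverse inequality, its $(t,y)$-derivatives of order $k+1$ are therefore bounded by $ch^{-k}\beta_\tau$ in $\omega_\tau$. Its Taylor polynomial $P(t,y)$ of degree $k$ at a point $(t_0,y_0)\in\tau$ thus satisfies

$$|v-P|\le ch\beta_\tau,\qquad|\partial_t(v-P)|\le c\beta_\tau\qquad\text{in }\tau .$$

Since $\tau$ contains a disc of radius $ch$,

$$\|\partial_tP\|_{L^\infty(\omega_\tau)}\le ch^{-1}\|\partial_tP\|_\tau\le c\,(h^{-1}\|\partial_tv\|_\tau+\beta_\tau)\le c\,\alpha_\tau .$$

Together with $h\beta_\tau\le c\|v\|_\tau$, this gives the bound for $\alpha_\tau$, and (3.2) with $p=P(t_0,\cdot)$.

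In the same way, the $x$-derivatives of order $k+1$ of $q(y(x))$ are bounded by $ch^{-k}\|q\|_{L^\infty(\tau)}$. Hence $|\nabla(q-I_hq)|\le c\|q\|_{L^\infty(\tau)}$ in $\tau$, and (3.3) follows from $\partial_tq=0$. ∎

For an interval $\mathcal I\subset(-r,r)$ we introduce the slab space

$$V_{\mathcal I}:=\operatorname{span}\{\varphi_z\in V:t_z\in\mathcal I\}.$$

We want to cut off $v\in V_{\mathcal I}$ across the field, within a strip of width $w$. Multiplication by a function of $y$, followed by interpolation as in Lemma 2.1, yields an extra term $w^{-1}\|v\|$. The next lemma gains a factor $(h/w)^k+\sqrt\varepsilon$.

**Lemma 3.2.** Let $w\ge h$ and $[y_*,y_*+w]\subset[-r,r]$. Let $Z$ be the union of the elements which meet $[-2r,2r]\times[y_*,y_*+w]$, and let $Z':=\{y_*-2h\le y\le y_*+w+2h\}$. For every $v\in V_{\mathcal I}$ there is a function $\Pi v\in V_{\mathcal I}$ with the nodal values

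$$\Pi v(z)=0\quad\text{for }y_z\le y_*,\qquad\Pi v(z)=v(z)\quad\text{for }y_z\ge y_*+w,$$

such that

$$\|\Pi v\|_{\varrho,Z}\le c\,\Big[\|v\|_{\varrho,Z'}+\Big(\frac{h^k}{w^{k+1}}+\frac{\sqrt\varepsilon}{w}\Big)\|v\|_{Z'}\Big]. \tag{3.4}$$

**Proof.** *Step 1: A cut-off in one dimension.* Let $\mathcal J:=[y_*,y_*+w]$. We choose smooth functions $\chi$ and $\zeta$ with values in $[0,1]$ whose derivatives of order $j$ are $O(w^{-j})$. The function $\chi$ vanishes for $y\le y_*$ and equals one for $y\ge y_*+w/2$. The function $\zeta$ equals one for $y\le y_*+w/2$ and vanishes for $y\ge y_*+w$. We define

$$\kappa(y,\eta):=(-\partial_\eta)^{k+1}\Big[\chi(\eta)\frac{(y-\eta)^k}{k!}\Big].$$

This is a linear combination of the terms $\chi^{(j)}(\eta)(y-\eta)^{j-1}$, $1\le j\le k+1$. So $\kappa$ is a polynomial of degree at most $k$ in $y$, it vanishes unless $y_*\le\eta\le y_*+w/2$, and $|\partial_y^j\kappa|\le cw^{-1-j}$ for $y\in\mathcal J$. For bounded $g$ with compact support, let

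$$R_0g(y):=\int_{-\infty}^y\kappa(y,\eta)g(\eta)\,d\eta,\qquad Tg:=\chi g+\zeta R_0g,\qquad\langle g\rangle:=\frac1w\int_{\mathcal J}|g|\,d\eta .$$

Then $Tg=0$ for $y\le y_*$, $Tg=g$ for $y\ge y_*+w$, and

$$|Tg|\le|g|+c\langle g\rangle,\qquad|(Tg)'|\le|g'|+cw^{-1}(|g|+\langle g\rangle), \tag{3.5}$$

where the second bound is for Lipschitz continuous $g$.

For smooth $g$, integrating by parts $k+1$ times gives

$$\int_{-\infty}^y\frac{(y-\eta)^k}{k!}\chi(\eta)g^{(k+1)}(\eta)\,d\eta=\chi(y)g(y)+R_0g(y).$$

Hence $(\chi g+R_0g)^{(k+1)}=\chi g^{(k+1)}$. By density, this holds for all $g$ in the sense of distributions. On the support of $1-\zeta$, the function $R_0g$ is a polynomial of degree at most $k$. Therefore $(1-\zeta)R_0g$ is smooth, and its derivative of order $k+1$ is bounded by $cw^{-k-1}\langle g\rangle$. We conclude that

$$|(Tg)^{(k+1)}|\le c\,w^{-k-1}\langle g\rangle \tag{3.6}$$

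on every open interval on which $g$ is a polynomial of degree at most $k$.

*Step 2: Definition of $\Pi v$.* Let $U(t,\cdot):=Tv(t,\cdot)$. This function is Lipschitz continuous, and $\partial_tU=T\partial_tv$. We set

$$\Pi v:=\sum_{\varphi_z\in V_{\mathcal I}}U(z)\varphi_z ,$$

which has the required nodal values. For $\tau\subset Z$ we define

$$\alpha^*_\tau:=\sum_{\tau'\cap\,\omega_\tau\ne\emptyset}\alpha_{\tau'}+\frac hw\sum_{\tau'\cap(\mathcal I_\tau\times\mathcal J)\ne\emptyset}\alpha_{\tau'},$$

and we define $\beta_\tau^*\le\alpha^*_\tau$ accordingly. All these elements $\tau'$ lie in $Z'$. The first sum has $O(1)$ terms and the second has $O(w/h)$ terms. The same counts hold when $\tau'$ is fixed and $\tau$ varies. The Cauchy–Schwarz inequality and Lemma 3.1 thus give

$$\sum_{\tau\subset Z}h^2(\alpha_\tau^*)^2\le c\,\|v\|^2_{\varrho,Z'},\qquad\sum_{\tau\subset Z}h^2(\beta_\tau^*)^2\le c\,\|v\|^2_{Z'}. \tag{3.7}$$

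A line $t=\text{const}$ meets an element in a set of length at most $h$. Hence $\langle v(t,\cdot)\rangle\le\beta_\tau^*$ for all $t\in\mathcal I_\tau$, and $\langle\partial_tv(t,\cdot)\rangle\le\alpha_\tau^*$ for almost all $t\in\mathcal I_\tau$. From (3.5) we obtain, almost everywhere in $\omega_\tau$,

$$|U|\le c\beta_\tau^*,\qquad|\partial_tU|\le c\alpha_\tau^*,\qquad|\partial_yU|\le|\partial_yv|+cw^{-1}\beta_\tau^*. \tag{3.8}$$

*Step 3: The derivative of $I_hU$ along the field.* Fix $\tau\subset Z$ and $t_0\in\mathcal I_\tau$, and let $p$ be as in (3.2). For every $y\in\mathcal J_\tau$ there is a point $(t,y)\in\tau$. Since $|\partial_tv|\le\alpha_\tau^*$ in $\omega_\tau$, it follows that

$$|v(t_0,y)-p(y)|\le ch\alpha_\tau^*\quad\text{for all }y\in\mathcal J_\tau .$$

Let $g:=p$ in $\mathcal J_\tau$, and $g:=v(t_0,\cdot)$ elsewhere. Then $\langle g\rangle\le\beta^*_\tau+ch\alpha_\tau^*$, and (3.5) gives $|Tg-U(t_0,\cdot)|\le ch\alpha_\tau^*$. Let $q$ be the Taylor polynomial of degree $k$ of $Tg$ at the midpoint of $\mathcal J_\tau$. Using (3.6), $h\le w$, and the bound for $\partial_tU$ in (3.8), we find

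$$\|U-q\|_{L^\infty(\tau)}\le c\,h\,e_\tau,\qquad e_\tau:=\alpha_\tau^*+h^kw^{-k-1}\beta_\tau^* .$$

In particular, $\|q\|_{L^\infty(\tau)}\le ce_\tau$. The inverse inequality and (3.3) now yield

$$\|\partial_tI_hU\|_{L^\infty(\tau)}\le\|\partial_tI_h(U-q)\|_{L^\infty(\tau)}+\|\partial_tI_hq\|_{L^\infty(\tau)}\le c\,e_\tau. \tag{3.9}$$

*Step 4: The boundary conditions.* On $\tau$, the nodal values of $\Pi v$ and $I_hU$ differ only at nodes $z$ with $\varphi_z\notin V_{\mathcal I}$. At such a node $v(z)=0$, and there are three cases.

- If $z\in\Gamma$, then $v(t_z,\eta)=0$ for all $\eta\le y_z$ by (2.2). Hence $U(z)=0$.
- If $|y_z|\ge r$, then $U(z)$ equals zero or $v(z)$. Again $U(z)=0$.
- Otherwise $t_z\notin\mathcal I$. Then there is a $t'$ with $|t'-t_z|\le2h$ and $v(t',\cdot)\equiv0$. So $U(t',y_z)=0$, and (3.8) gives $|U(z)|\le ch\alpha_\tau^*$.

Consequently, $|\nabla(\Pi v-I_hU)|\le c\alpha_\tau^*$ in $\tau$. With (3.8), (3.9), and the $W^{1,\infty}(\tau)$ stability of $I_h$, we obtain in $\tau$

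$$|\Pi v|\le c\beta_\tau^*,\qquad|\partial_t\Pi v|\le ce_\tau,\qquad|\partial_y\Pi v|\le c\big(\|\nabla v\|_{L^\infty(\tau)}+\alpha_\tau^*+w^{-1}\beta_\tau^*\big).$$

We square these bounds, integrate, and sum over $\tau\subset Z$. Then (3.4) follows from (3.7) and $h\|\nabla v\|_{L^\infty(\tau)}\le c\|\nabla v\|_\tau$. ∎

**Theorem 3.3.** Let $\mathcal I\subset(-r,r)$ be an interval of length at most $d$, where $d\ge h$. Let $G$ be the principal submatrix of $K_\varrho$ which belongs to $V_{\mathcal I}$. Then

$$|G^{-1}[z,z']|\le c\,h^{-2}\exp\Big(-2\gamma\,\frac{|y_z-y_{z'}|}{(h^kd)^{1/(k+1)}}\Big), \tag{3.10}$$

where $c$ and $\gamma>0$ are independent of $h$, $\varepsilon$, $d$ and $\mathcal I$.

**Proof.** Let $\delta:=\min\{d,\sqrt\varrho\}\in[h,1]$ and $w:=(h^k\delta)^{1/(k+1)}\in[h,r]$. By Friedrichs' inequality in $t$ and the definition of the norm, $\|v\|\le c\delta\|v\|_\varrho$ for $v\in V_{\mathcal I}$. The choice (3.1) implies $\sqrt\varepsilon\le(h/\delta)^{k/(k+1)}=w/\delta$. Hence

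$$\frac{h^k}{w^{k+1}}+\frac{\sqrt\varepsilon}{w}\le\frac2\delta. \tag{3.11}$$

Let $y_i:=-r+iw$, and let $n$ be maximal with $y_n+w\le r$. For $1\le i\le n$, let $\Pi_i$ be the cut-off of Lemma 3.2 with $y_*=y_i$. We also set $\Pi_0v:=v$ and $\Pi_{n+1}v:=0$. Then $v=\sum_{i=0}^nv_i$, where

$$v_i:=\Pi_iv-\Pi_{i+1}v\in W_i:=\operatorname{span}\{\varphi_z\in V_{\mathcal I}:y_i\le y_z\le y_i+2w\}.$$

On each element outside of the related set $Z$, $\Pi_iv$ equals either $v$ or zero. So (3.4) and (3.11) give, with $Z_i:=\{|y-y_i|\le4w\}$,

$$\sum_i\|v_i\|_\varrho^2\le c\sum_i\Big[\|v\|^2_{\varrho,Z_i}+\delta^{-2}\|v\|_{Z_i}^2\Big]\le c\,\|v\|_\varrho^2 .$$

Conversely, the bounded overlap of the supports gives $\|\sum_iv_i\|_\varrho^2\le c\sum_i\|v_i\|^2_\varrho$ for arbitrary $v_i\in W_i$.

Let $H$ be the sum of the inverses of the principal submatrices of $G$ which belong to the spaces $W_i$, each extended by zero. By (2.3), the spectrum of $X:=G^{1/2}HG^{1/2}$ lies in a fixed interval $[c_1,c_2]$ with $0<c_1<c_2$. For $\theta:=1/c_2$ we have

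$$G^{-1}=\sum_{j\ge0}(I-\theta HG)^j\theta H=\sum_{j\ge0}G^{-1/2}(I-\theta X)^j\theta X\,G^{-1/2}.$$

The term with index $j$ has a spectral norm of at most $ch^{-2}(1-c_1/c_2)^j$. The matrices $H$ and $G$ only couple nodes with $|y_z-y_{z'}|\le2w$ and $|y_z-y_{z'}|\le w$, respectively. So the entry $[z,z']$ of this term vanishes for $|y_z-y_{z'}|>(3j+2)w$. Summing the remaining terms and using $\delta\le d$ gives (3.10). ∎

## 4 Incomplete cyclic reduction

We count exact arithmetic operations. The input consists of $K_h$, $M_h$, and the local coordinates of the nodes. For constant $b$, these coordinates are affine functions of $x$.

We divide the nodes of $V$ into the possibly empty columns

$$\{z:(i-1)h\le t_z+r<ih\},\qquad i=1,\dots,2^J-1,\qquad2^J\simeq h^{-1}.$$

With respect to these columns, $K_\varrho$ is block tridiagonal. Let $\mathcal N_j$ be the union of the columns whose index is divisible by $2^j$. Thus $\mathcal N_0$ contains all nodes, and $\mathcal N_J=\emptyset$. We set

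$$w_j:=2^{j/(k+1)}h .$$

Let $L\ge1$ and $S_0:=K_\varrho$. For $j=1,\dots,J-1$, let $\widehat S_j$ be the Schur complement of $S_{j-1}$ on $\mathcal N_j$, and define

$$S_j[z,z']:=\begin{cases}\widehat S_j[z,z']&\text{for }|y_z-y_{z'}|\le Lw_j,\\0&\text{otherwise.}\end{cases}\tag{4.1}$$

Only the retained entries are computed. Let $F_j:=\widehat S_j-S_j$, extended by zero to all nodes. Since $F_j$ is supported in $\mathcal N_j\times\mathcal N_j$, it does not affect the rows which were eliminated before. The process is therefore an exact block factorization of

$$\widetilde K_\varrho:=K_\varrho-\sum_{j=1}^{J-1}F_j .$$

**Theorem 4.1.** There is a constant $c_L$ such that, for $L=c_L|\log h|$, the process (4.1) is well defined, and

$$\tfrac12K_\varrho\le\widetilde K_\varrho\le\tfrac32K_\varrho. \tag{4.2}$$

The factorization takes $O(N\log^3N)$ operations for $k=1$, and $O(N\log^2N)$ operations for $k\ge2$. The storage and the cost of one application of $\widetilde K_\varrho^{-1}$ are $O(N\log N)$.

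**Proof.** For matrices indexed by nodes we use the norms

$$\|G\|_{(j)}:=\max_z\sum_{z'}|G[z,z']|\,e^{\gamma|y_z-y_{z'}|/w_j}.$$

They are submultiplicative and non-increasing in $j$, and they bound the spectral norm of a symmetric matrix. We have $\|K_\varrho\|_{(j)}\le c$.

The set $\mathcal E_j:=\mathcal N_0\setminus\mathcal N_j$ consists of slabs of length less than $2^jh$, which are not coupled by $K_\varrho$. There are $O(h^{-2})$ nodes, so Theorem 3.3 with $d=2^jh$ gives

$$\big\|K_\varrho[\mathcal E_j,\mathcal E_j]^{-1}\big\|_{(j)}\le c\,h^{-4}. \tag{4.3}$$

We show by induction that $F_j$ is well defined with

$$\|F_j\|_{(j+1)}\le h^6. \tag{4.4}$$

Assume this for all indices less than $j$, and let $G:=K_\varrho-\sum_{i<j}F_i$. Then $\|G-K_\varrho\|_{(j)}\le Jh^6$. Since $K_\varrho\ge ch^2I$, the matrix $G$ is positive definite for small $h$. By the quotient rule for Schur complements, $S_{j-1}$ and $\widehat S_j$ are the Schur complements of $G$ on $\mathcal N_{j-1}$ and $\mathcal N_j$. In particular,

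$$\widehat S_j=G[\mathcal N_j,\mathcal N_j]-G[\mathcal N_j,\mathcal E_j]\,G[\mathcal E_j,\mathcal E_j]^{-1}\,G[\mathcal E_j,\mathcal N_j].$$

As $Jh^2$ is small, a Neumann series shows that (4.3) holds for $G$ with twice the constant. Hence $\|\widehat S_j\|_{(j)}\le ch^{-4}$, with $c$ independent of $j$ and $L$. The matrix $F_j$ only has entries with $|y_z-y_{z'}|>Lw_j$, and therefore

$$\|F_j\|_{(j+1)}\le c\,h^{-4}\exp\big(-\gamma(1-2^{-1/(k+1)})L\big).$$

For sufficiently large $c_L$ this gives (4.4). It follows that $\|\widetilde K_\varrho-K_\varrho\|_2\le Jh^6$, which proves (4.2).

It remains to count the operations on level $j$. The matrix $S_j$ is block tridiagonal with respect to the $O(2^{-j}h^{-1})$ remaining columns. Every second one is eliminated, and these columns are not coupled with each other. We subdivide all columns by a common grid in $y$ with step size $Lw_{j+1}$, which is at most one for small $h$. This gives $O(1/(hn_j))$ groups per column, each with at most $n_j\simeq L2^{j/(k+1)}$ nodes. The matrix $S_j$ only couples groups whose $y$-indices differ by at most one.

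The diagonal block $A$ of a column is thus block tridiagonal with respect to the groups. Its factorization $A=Y^\top\Delta Y$, with $Y$ unit upper block bidiagonal and $\Delta$ block diagonal, takes $O(n_j^3)$ operations per group. The retained entries of $\widehat S_{j+1}$ only involve the blocks $(A^{-1})_{il}$ with $|i-l|\le3$. As in [9], these follow for decreasing $i$ and $l$ from symmetry and

$$(A^{-1})_{il}=\delta_{il}\Delta_i^{-1}-Y_{i,i+1}(A^{-1})_{i+1,l},\qquad i\le l\le i+3 .$$

This recursion and the remaining block products also take $O(n_j^3)$ operations per group. The work on level $j$ is therefore

$$O(2^{-j}h^{-2}n_j^2)=O\big(NL^2\,2^{-j(k-1)/(k+1)}\big).$$

Storage and substitutions require $O(n_j^2)$ per group, i.e., $O(NL\,2^{-jk/(k+1)})$ on level $j$. Summation over the $J=O(\log N)$ levels completes the proof. ∎

## 5 Multilevel preconditioning

For $\varrho=1$, the regularized form is equivalent to $a(\cdot,\cdot)$, and no further correction is needed. So let $\varrho<1$, which implies $\varepsilon>0$. We define

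$$\delta_\ell:=2^\ell\sqrt\varrho,\qquad\ell=0,\dots,\ell_*,\qquad\tfrac12<\delta_{\ell_*}\le1 .$$

Let $B$ be the cardinal B-spline of degree $k+1$ with support $[0,k+2]$. In a fixed chart we consider

$$\phi_{\ell,i}(t,y):=B\Big(\frac t{\delta_\ell}-i_1\Big)\,B\Big(\frac y{\sqrt\varepsilon\,\delta_\ell}-i_2\Big),\qquad i\in\mathbb Z^2 .$$

We call $\phi_{\ell,i}$ admissible if its closed support lies in $(-2r,2r)^2$ and contains no Lagrange node on $\Gamma$. In this case $I_h\phi_{\ell,i}\in X_h$. By the refinement relation, an admissible spline of level $\ell+1$ is a combination of admissible splines of level $\ell$. For coefficient vectors $\underline\sigma_\ell$ indexed by the admissible splines we write

$$s_\ell:=\sum_i\sigma_{\ell,i}\phi_{\ell,i},\qquad s:=\sum_{\ell=0}^{\ell_*}s_\ell .$$

**Lemma 5.1.** For all coefficient vectors we have

$$a(I_hs,I_hs)\le c\sqrt\varepsilon\sum_\ell|\underline\sigma_\ell|^2. \tag{5.1}$$

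For every $v\in V$ there are coefficient vectors such that

$$\varrho^{-1}\|v-I_hs\|^2+\sqrt\varepsilon\sum_\ell|\underline\sigma_\ell|^2\le c\,a(v,v). \tag{5.2}$$

**Proof.** Let $\|\cdot\|_*$ and $\nabla_*$ be the $L^2(\mathbb R^2)$ norm and the gradient in the stretched coordinates $(t,y/\sqrt\varepsilon)$. Then

$$\|g\|^2=\sqrt\varepsilon\,\|g\|_*^2,\qquad|g|_a^2:=\|\partial_tg\|^2+\varepsilon\|\partial_yg\|^2=\sqrt\varepsilon\,\|\nabla_*g\|_*^2 .$$

In these coordinates the spline grids consist of squares, and $\|s_\ell\|_*\simeq\delta_\ell|\underline\sigma_\ell|$. For $\ell\le\ell'$, integration by parts and the inverse inequality give

$$|\langle\nabla_*s_\ell,\nabla_*s_{\ell'}\rangle_*|\le\|s_\ell\|_*\|\Delta_*s_{\ell'}\|_*\le c\,2^{\ell-\ell'}|\underline\sigma_\ell|\,|\underline\sigma_{\ell'}| .$$

Together with Friedrichs' inequality in $t$, this yields

$$\|s\|^2+|s|_a^2\le c\sqrt\varepsilon\sum_\ell|\underline\sigma_\ell|^2. \tag{5.3}$$

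The function $s\in H^{k+1}$ is a spline of level zero. Its smaller step size is $w_*:=\sqrt{\varepsilon\varrho}\le1$, and (3.1) means that $(h/w_*)^k=\sqrt\varepsilon$. The interpolation error estimate, the chain rule, and the inverse inequality for splines thus give

$$h^{-1}\|s-I_hs\|_\Omega+\|\nabla(s-I_hs)\|_\Omega\le c\,h^kw_*^{-k}\|\nabla s\|=c\sqrt\varepsilon\,\|\nabla s\|\le c\,|s|_a. \tag{5.4}$$

Now (5.1) follows from (5.3) and (5.4).

To prove (5.2), let $Q_\ell v:=\sum_{i\in\mathbb Z^2}m_{\ell,i}\phi_{\ell,i}$, where $m_{\ell,i}$ is the mean value of $v$ over the support of $\phi_{\ell,i}$. This operator is local and $L^2$ bounded, and it reproduces affine functions. Hence $\|g-Q_\ell g\|_*\le c\delta_\ell^2\|\nabla_*^2g\|_*$ for $g\in H^2(\mathbb R^2)$. Splitting the Fourier transform of $v$, taken in the stretched coordinates, at $|\xi|=1/\delta_\ell$, we obtain

$$\sum_\ell\delta_\ell^{-2}\|v-Q_\ell v\|_*^2\le c\int_{\mathbb R^2}\sum_\ell\min\{\delta_\ell^{-2},\delta_\ell^2|\xi|^4\}\,|\widehat v(\xi)|^2\,d\xi\le c\,\|\nabla_*v\|_*^2 .$$

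Let $Q_\ell^0v$ be the part of $Q_\ell v$ which only contains the admissible splines. We have $v\in H_0^1(D')$ with $D':=D\cap(-2r,2r)^2$. Let $d_*$ be the distance to the complement of $D'$ in the stretched coordinates. The support of every omitted spline meets this complement, so that

$$\|Q_\ell v-Q_\ell^0v\|_*\le c\,\|v\,\mathbf 1_{\{d_*\le c\delta_\ell\}}\|_* .$$

By (2.2), the complement of $D'$ is connected. Hence all components of $D'$ are simply connected, also after stretching. On any simply connected proper subdomain of the plane, Ancona's form of Hardy's inequality [1] states that $\|v/d_*\|_*\le4\|\nabla_*v\|_*$ for $v\in H^1_0$. Summing the geometric series in $\ell$ pointwise, we conclude

$$\sum_\ell\delta_\ell^{-2}\|v-Q^0_\ell v\|_*^2\le c\big(\|\nabla_*v\|_*^2+\|v/d_*\|_*^2\big)\le c\,\|\nabla_*v\|_*^2. \tag{5.5}$$

We choose $s_\ell:=Q_\ell^0v-Q^0_{\ell+1}v$ for $\ell<\ell_*$, and $s_{\ell_*}:=Q^0_{\ell_*}v$, so that $s=Q_0^0v$. Then (5.5) and $\|s_{\ell_*}\|_*\le c\|v\|_*$ give

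$$\varrho^{-1}\|v-s\|^2+\sqrt\varepsilon\sum_\ell|\underline\sigma_\ell|^2\le c\,a(v,v).$$

Finally, (5.3), (5.4) and $\varrho\ge h^2$ imply $\varrho^{-1}\|s-I_hs\|_\Omega^2\le c\,a(v,v)$, and (5.2) follows. ∎

We now return to all charts. Let $E_\nu$ be the matrix of the inclusion $V_\nu\subset X_h$. Let $P_{\nu,\ell}$ be the matrix whose columns contain the nodal values of the admissible splines of level $\ell$ in chart $\nu$. The preconditioner is

$$C_h^{-1}:=\sum_\nu\Big[E_\nu\widetilde K_{\varrho,\nu}^{-1}E_\nu^\top+\varepsilon^{-1/2}\sum_{\ell=0}^{\ell_*}P_{\nu,\ell}P_{\nu,\ell}^\top\Big], \tag{5.6}$$

where the spline term is omitted for $\varrho=1$.

**Theorem 5.2.** There are constants $c_1,c_2>0$, which depend only on $\Omega$, $b$, $k$, and the shape regularity and quasi-uniformity constants, such that

$$c_1\,(C_h\underline v,\underline v)\le(K_h\underline v,\underline v)\le c_2\,(C_h\underline v,\underline v)\quad\text{for all }\underline v\in\mathbb R^N,\ \varepsilon\in[0,1].$$

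The setup of $C_h^{-1}$ takes $O(N\log^3N)$ operations for $k=1$, and $O(N\log^2N)$ operations for $k\ge2$. The storage and the cost of one application are $O(N\log N)$.

**Proof.** By (2.3) and (4.2), $(C_h\underline v,\underline v)$ is equivalent to the minimum of

$$\sum_\nu\Big[a(g_\nu,g_\nu)+\varrho^{-1}\|g_\nu\|^2+\sqrt\varepsilon\sum_\ell|\underline\sigma_{\nu,\ell}|^2\Big] \tag{5.7}$$

over all decompositions $v=\sum_\nu(g_\nu+I_hs^\nu)$. Here $g_\nu\in V_\nu$, and $s^\nu$ is the spline with the coefficients $\underline\sigma_{\nu,\ell}$. The number of charts is fixed. So the triangle inequality and (5.1) bound $a(v,v)$ by a constant times (5.7), which proves the upper estimate.

For the lower estimate we split $v=\sum_\nu v_\nu$ by Lemma 2.1, and we choose $s^\nu$ for $v_\nu$ according to (5.2). For $\varrho=1$ we take $s^\nu=0$. By (5.1) and (5.2), the remainder $g:=v-\sum_\nu I_hs^\nu\in X_h$ satisfies

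$$a(g,g)+\varrho^{-1}\|g\|^2\le c\,a(v,v).$$

We apply Lemma 2.1 once more to split $g=\sum_\nu g_\nu$. For this decomposition, (5.7) is at most $c\,a(v,v)$.

Each matrix $P_{\nu,\ell}$ has $O(1)$ entries per row. It has $O(N)$ columns, since $\sqrt\varepsilon\,\delta_0\ge h$. Every boundary node excludes $O(1)$ splines per level, and $\ell_*=O(\log N)$. Hence the spline term is set up and applied in $O(N\log N)$ operations. The remaining costs are given by Theorem 4.1. ∎

**Corollary 5.3.** For $0<\eta<1/2$, the conjugate gradient method with the preconditioner (5.6) solves $K_h\underline u=\underline f$ up to a relative energy error $\eta$ in

$$O\big(N\log^3N+N\log N\,\log(1/\eta)\big)$$

operations, including the setup, and uniformly in $\varepsilon\in[0,1]$. For $b=(\cos\vartheta,\sin\vartheta)^\top$, the same holds with or without the zero order term in (2.1), and uniformly in the angle $\vartheta$.

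**Proof.** By Theorem 5.2, $O(\log(1/\eta))$ iterations suffice. For a constant unit vector $b$, the equivalence in Remark 2.1 is uniform in $\vartheta$. For each $x_0$ we fix two non-parallel unit vectors which, if $x_0\in\Gamma$, satisfy $e\cdot n<0$. One of them forms an angle with $\pm b$ which is bounded from below independently of $\vartheta$, and we use it to define the affine chart. The Jacobians of $\Phi$ and $\Phi^{-1}$ are then uniformly bounded. Hence $r$, and a disc around $x_0$ contained in $\Phi((-r,r)^2)$, can be chosen independently of $\vartheta$. One partition of unity thus serves for all angles, and no other constant depends on $b$. ∎

## 6 Conclusions and outlook

We have shown that the standard finite element systems of planar anisotropic diffusion can be solved in almost linear time, uniformly in the anisotropy ratio and for any position of the mesh relative to the field. The mesh dependent regularization separates the scales which a spline hierarchy can represent from those which depend on the individual elements. For the latter, the decay length $(h^kd)^{1/(k+1)}$ keeps the work on every level of cyclic reduction almost linear.

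The results are theoretical. We have not optimized the constants, analyzed rounding errors, or carried out numerical experiments, and we do not know whether the logarithmic factors can be removed. Closed field lines are covered only in the presence of the zero order term. Zeros of $b$, other boundary conditions, and locally refined meshes are not treated. In three dimensions a substitute for Lemma 3.2 is needed, since its proof uses that there is only one direction across the field.
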